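\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage,times,tikz,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Seg}{\mathrm{Seg}}
\newcommand{\len}{\mathrm{len}}
\newcommand{\cb}{\mathrm{beg}}
\newcommand{\ce}{\mathrm{end}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\V}{\mathcal{V}}

\title{A short proof of the $(2+\eps)$-approximation for preemptive
weighted flow time on a single machine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the weighted flow time problem, jobs arrive over time and are scheduled
preemptively on one machine. The cost of a schedule is the weighted sum of the
times that the jobs spend in the system. Rohwedder and Wiese (STOC 2021) gave a
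polynomial time $(2+\eps)$-approximation algorithm, and Armbruster, Rohwedder,
and Wiese (STOC 2023) gave a PTAS. Both proofs pass to a geometric covering
problem and solve it in pseudopolynomial time. They then invoke a reduction by
Feige, Kulkarni, and Li (SODA 2019), which rests on LP rounding for geometric
set cover.

We give a short proof that needs no covering problem, no linear program, and no
outside result. Its main ingredient is an elementary lemma: there are
near-optimal deadlines that leave an inverse polynomial fraction of every time
interval unused. This slack allows us to round time, after which one
knapsack-type dynamic program on a tree of intervals yields the ratio $2+\eps$.
Shifting the tree improves the ratio to $1+\eps$.
\end{abstract}

\section{Introduction}

An instance of weighted flow time consists of $n$ jobs. Job $j$ has an integer
release time $r_j\ge0$, an integer processing time $p_j\ge1$, and an integer
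weight $w_j\ge1$. A single machine must work on $j$ for $p_j$ units of time,
none of them before $r_j$, and it may interrupt and resume jobs freely. If $j$
completes at time $C_j$, its flow time is $C_j-r_j$. We want to minimize
$\sum_j w_j(C_j-r_j)$, and we write $\OPT$ for the minimum.

The first constant approximation ratio is due to Batra, Garg, and
Kumar~\cite{BGK18}, whose algorithm takes pseudopolynomial time. Feige,
Kulkarni, and Li~\cite{FKL19} showed how to make any such algorithm polynomial
at a loss of $1+\eps$. Rohwedder and Wiese~\cite{RW21} lowered the ratio to
$2+\eps$, and Armbruster, Rohwedder, and Wiese~\cite{ARW23} lowered it to
$1+\eps$ with a simpler dynamic program (DP).

To our knowledge, the latter work is the simplest known route to a ratio of
$2+\eps$ or better. It combines three components:
\begin{itemize}
\item the reduction of~\cite{RW21} to covering rays by rectangles;
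\item an exact pseudopolynomial DP for that covering problem;
\item the reduction of~\cite{FKL19}, which solves subinstances with polynomially
bounded data and merges their schedules by rounding set cover LPs, using known
results on geometric set systems of low union complexity.
\end{itemize}
A direct algorithm that avoids both reductions was given in~\cite{ARW24}, but
its ratio is $6+\eps$.

\subsection{Our contribution}

We give a self-contained proof of the main theorem of~\cite{RW21}. The input is
encoded in binary, and its numbers may be arbitrarily large.

\begin{thm}\label{thm:main}
For each fixed $\eps>0$, a deterministic polynomial time algorithm computes a
preemptive single-machine schedule of weighted flow time at most
$(2+\eps)\OPT$.
\end{thm}

Deadlines can be met exactly if, for every $t$, the jobs due by $t$ can be
finished by $t$. For a given $t$, we can test this by scanning these jobs in
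order of release and keeping one number, the makespan so far. Our algorithm
runs the scans for all $t$ together along a tree of time intervals. Jobs
released long before an interval are treated alike for all $t$ in it, so their
part of the scan is shared and is summarized by one number. This gives a DP
with a three-line recurrence (Sections~\ref{sec:reduction} and~\ref{sec:dp}).

That number can take exponentially many values, and rounding it is delicate,
since a tiny delay can push a job behind a long run of other jobs. We show that
rounding is nevertheless safe. At a loss of $1+\eps$, the optimal completion
times can be extended to deadlines that leave an $n^{-O(1/\eps)}$ fraction of
\emph{every} interval unused (Section~\ref{sec:robust}). The proof cuts the
optimal schedule into blocks and postpones one light job per block. The
algorithm never has to find these deadlines, because their existence is enough.
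This half-page argument takes the place of the whole reduction of~\cite{FKL19}.

The factor $2$ arises in a single line of the analysis. Section~\ref{sec:ptas}
removes it by shifting the tree, which also reproves the PTAS of~\cite{ARW23}.
Neither ratio is new, and the exponent of our running time is $2^{O(1/\eps)}$.
The contribution is the shorter proof.

Several ideas come from earlier work. Cutting the lifetime of a job into nested
segments that are decided separately is due to~\cite{BGK18}. Grouping the
segments, charging the full flow time once per group, and randomizing the scale
and offset of the grid are due to~\cite{RW21}. The insight that a DP needs to
remember only $O_\eps(1)$ numbers per cell is from~\cite{ARW23}. The algorithm
of~\cite{ARW24} already passes one point in time down a tree and settles the
jobs released a cell length earlier by a Lawler--Moore
routine~\cite{LM69}. Size classes of polynomial ratio and deadline extensions
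that create room appear in~\cite{FKL19}. Geometric rounding of DP
states~\cite{Woe00} and averaging over shifted classes~\cite{HM85} are standard,
and the offsets in Section~\ref{sec:ptas} follow Chan~\cite{Cha98}. What we add
is the slack lemma (Lemma~\ref{lem:slack}), which we have not seen elsewhere,
and a formulation in which the remaining steps are short.

\subsection{Other related work}

The problem is strongly NP-hard~\cite{LLLR84}. Without preemption it is NP-hard
to approximate within $O(n^{1/2-\eps})$~\cite{KTW99}. Chekuri and
Khanna~\cite{CK02} gave a quasi-polynomial time approximation scheme for
quasi-polynomially bounded data. For arbitrary nondecreasing cost functions of
the completion times, Bansal and Pruhs~\cite{BP14} gave an
$O(\log\log P)$-approximation, where $P=\max_jp_j/\min_jp_j$. In that setting, a
ratio of $2+\eps$ is possible in quasi-polynomial time when the processing times
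are quasi-polynomially bounded~\cite{ARW25}. Online, weighted flow time admits no
constant competitive ratio, for deterministic~\cite{BC09} or
randomized~\cite{Lin26} algorithms.

\section{Reduction to a labeling problem}\label{sec:reduction}

Assume that $\eps\le1$, and number the jobs so that $r_1\le\dots\le r_n$. We set
\[
k:=\lceil40/\eps\rceil,\qquad K:=2^k,\qquad N:=2nk,\qquad
\delta:=\frac1{4nN^k}.
\]
Thus $k$ and $K$ are constants, and $1/\delta$ is polynomial in $n$. After
multiplying all release and processing times by $k$, we may assume that $k$
divides every $p_j$. Let $T$ be the smallest power of two with
$T\ge r_n+6n\sum_jp_j$.

Given deadlines, the earliest-deadline-first rule (EDF) always runs the
released unfinished job with the smallest deadline, breaking ties by index. The
following fact is classical~\cite{Hor74}.

\begin{lem}\label{lem:edf}
Suppose that for every $t$ the jobs with deadline at most $t$, taken by
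themselves, can be finished by time $t$. Then EDF meets all deadlines.
\end{lem}
\begin{proof}
Fix a deadline $t$ and let $A$ be the set of jobs with deadline at most $t$. Let
$c$ be the time at which EDF finishes $A$, and let $s$ be minimal such that EDF
works on $A$ throughout $[s,c)$. Jobs in $A$ have priority over all others, so
none of them was released and unfinished just before $s$. Hence all work done in
$[s,c)$ belongs to jobs of $A$ released at $s$ or later. No schedule can then
finish $A$ before $c$, and so $c\le t$.
\end{proof}

In particular, any schedule can be replaced by the EDF schedule for its own
completion times. So there is an optimal schedule whose completion times are
integers not exceeding $r_n+\sum_jp_j$.

\paragraph{Rounded makespan.}
Let $q:=1+\delta/n$, and for $y\ge1$ let $\langle y\rangle$ be the smallest power
of $q$ that is at least $y$. Suppose that the machine is busy until time $b$. If
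we run job $j$ next and round up its flow time, we reach the time
\[
b\oplus j:=r_j+\bigl\langle\max\{b,r_j\}+p_j-r_j\bigr\rangle .
\]
For a set $A$ of jobs $j_1<\dots<j_m$, the \emph{rounded makespan} is
\[
M(A):=(\cdots((-\infty\oplus j_1)\oplus j_2)\cdots)\oplus j_m,
\qquad M(\emptyset):=-\infty .
\]
Since $b\oplus j\ge\max\{b,r_j\}+p_j$, the jobs in $A$ can be finished by time
$M(A)$. The next lemma says that we lose little by testing deadlines with $M$
instead of the true makespan. We prove it in Section~\ref{sec:robust}.

\begin{lem}[Robust deadlines]\label{lem:robust}
There are integers $d_j\in(r_j,T]$ with $\sum_jw_j(d_j-r_j)\le(1+6/k)\OPT$ such
that $M(A)\le t$ for every $t$ and every $A\subseteq\{j:d_j\le t\}$.
\end{lem}

\paragraph{Hierarchical grid.}
The grid is a tree of intervals $I=[\cb(I),\ce(I))$ with integer endpoints,
called \emph{cells}. We write $\len(I):=\ce(I)-\cb(I)$. The root is
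$[-x,\,2^h-x)$, where $h$ is one of the $k$ smallest integers with $2^h\ge2KT$,
and $x$ is an integer with $0\le x<KT$. The root contains $[0,T)$. The offset $x$
matters only in Section~\ref{sec:ptas}, and for Theorem~\ref{thm:main} we take
$x=0$. We call a job $j$
\begin{itemize}
\item \emph{old} for a cell $I$ if $r_j\le\cb(I)-\len(I)+1$, and
\item \emph{young} for $I$ if it is not old for $I$ and $r_j<\ce(I)$.
\end{itemize}
A cell that has a young job is split into $\min\{K,\len(I)\}$ children of equal
length. All other cells are leaves. A cell of length $1$ has no young job, so the
splitting stops. Every inner cell $I$ has length $2^{h-ik}$ for some integer $i$,
and its children have length $\lceil\len(I)/K\rceil$. No job is old for the root,
and a job that is old for a cell is old for all its descendants.

\paragraph{Segments of jobs.}
A cell is a \emph{segment} of $j$ if $j$ is old for it but not for its parent.
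Let $\Seg(j,I)$ be the set of children of $I$ that are segments of $j$; see
Figure~\ref{fig:segments}.

\begin{figure}[t]
\centering
\begin{tikzpicture}[x=0.75cm,y=0.6cm]
  \fill[black!25] (2,0) rectangle (8,0.7);
  \fill[black!25] (8,1) rectangle (16,1.7);
  \draw (0,2) rectangle (16,2.7);
  \foreach \a in {0,4,8,12} \draw (\a,1) rectangle (\a+4,1.7);
  \foreach \a in {0,...,7} \draw (\a,0) rectangle (\a+1,0.7);
  \node at (8,2.35) {\scriptsize young};
  \node at (2,1.35) {\scriptsize young};
  \node at (6,1.35) {\scriptsize young};
  \draw[thick] (2,0) -- (2,-0.4) node[below] {$r_j$};
\end{tikzpicture}
\caption{Part of a grid with $K=4$ and a single job $j$. The segments of $j$ are
shaded. They form three groups $\Seg(j,I)$, one for each depicted cell $I$ for
which $j$ is young.}
\label{fig:segments}
\end{figure}

\begin{lem}\label{lem:segments}
Every job $j$ has the following properties.
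\begin{enumerate}
\item If $j$ is young for $I$, then $r_j<\ce(I)<r_j+2\,\len(I)$. In particular,
$j$ is young for at most two cells of each length.
\item If $\Seg(j,I)\ne\emptyset$, then $j$ is young for $I$.
\item For every $t\in[r_j,T)$, the leaf containing $t$ lies in a segment of $j$.
\end{enumerate}
\end{lem}
\begin{proof}
The first property restates the definition, together with the fact that cells of
equal length are disjoint. For the second, any $S\in\Seg(j,I)$ gives
$r_j\le\cb(S)<\ce(I)$, and $j$ is not old for $I$. For the third, $j$ is released
before the end of the leaf and is not young for it, so $j$ is old for it. Since
$j$ is not old for the root, the path from the root to the leaf contains a
segment of $j$.
\end{proof}

By the first property there are at most $2nh$ inner cells. Since
$h\le\log_2T+2k$, the grid has polynomial size. We can now state the problem that
our DP solves.

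\begin{defn}\label{def:plan}
A \emph{plan} labels each job as either \emph{done} or \emph{open} on each of its
segments. For a cell $I$, let $D(I)$ be the set of jobs that are done on a segment
containing $I$. The plan is \emph{valid} if $M(D(I))\le\cb(I)$ for every leaf $I$.
Its \emph{cost} is $\sum_j\sum_Iw_j\,c(j,I)$, where
\[
c(j,I):=\max\{\ce(S)-r_j:\ S\in\Seg(j,I),\ j\text{ is open on }S\}
\]
and the maximum of the empty set is $0$.
\end{defn}

The labels of a job need not be monotone in time. In exchange, the job pays for
its whole flow time in every group $\Seg(j,I)$ in which it is open somewhere.

\begin{lem}\label{lem:plan-to-schedule}
From a valid plan we can compute in polynomial time a schedule whose weighted
flow time is at most the cost of the plan.
\end{lem}
\begin{proof}
Give job $j$ the deadline $e_j:=r_j+\max_Ic(j,I)$. Then $\sum_jw_j(e_j-r_j)$ is at
most the cost of the plan, so it suffices to check the condition of
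Lemma~\ref{lem:edf}. For $t\ge T$ it is trivial. Let $0\le t<T$, let $I$ be the
leaf containing $t$, and let $j$ be a job with $e_j\le t$. By
Lemma~\ref{lem:segments}, $I$ lies in a segment of $j$. This segment ends after
$e_j$, so $j$ is done on it. Hence $\{j:e_j\le t\}\subseteq D(I)$, and these jobs
can be finished by time $M(D(I))\le\cb(I)\le t$.
\end{proof}

Conversely, there is a cheap valid plan.

\begin{lem}\label{lem:cheap-plan}
For $x=0$ and at least one of the $k$ values of $h$, there is a valid plan of cost
at most $(2+\eps)\OPT$.
\end{lem}
\begin{proof}
Take the deadlines $d_j$ of Lemma~\ref{lem:robust}, and label $j$ as done on its
segment $S$ exactly if $d_j\le\cb(S)$. For every leaf $I$, all jobs in $D(I)$ have
$d_j\le\cb(I)$. So the plan is valid by Lemma~\ref{lem:robust}.

Fix a job $j$ and let $F:=d_j-r_j$. If $j$ is open on $S$, then
$\cb(S)\le d_j-1$. Since $j$ is old for $S$, we get
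\begin{equation}\label{eq:open}
\len(S)\le\cb(S)-r_j+1\le F\qquad\text{and}\qquad\ce(S)-r_j\le F+\len(S)-1 .
\end{equation}
Let $\lambda$ be the number of the form $2^{h-ik}$, $i\in\Z$, with
$\lambda\le F<K\lambda$. (It may be smaller than $1$.) There are three kinds of
inner cells $I$.
\begin{itemize}
\item If $\len(I)\ge K^2\lambda$, then the children of $I$ are longer than $F$. So
$c(j,I)=0$ by~\eqref{eq:open}.
\item If $\len(I)=K\lambda$, then the children have length $\lceil\lambda\rceil$.
So $c(j,I)\le F+\lambda$ by~\eqref{eq:open}.
\item If $\len(I)\le\lambda$, then $c(j,I)\le2\,\len(I)$, and this term is nonzero
for at most two cells of each length (Lemma~\ref{lem:segments}). Together these
cells contribute at most $4(\lambda+\lambda/K+\cdots)\le8\lambda$.
\end{itemize}
Let $m_j$ be the number of cells of length $K\lambda$ with $c(j,I)>0$. By
Lemma~\ref{lem:segments} we have $m_j\le2$, and therefore
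$\sum_Ic(j,I)\le m_jF+10\lambda$.

Now choose $h$ uniformly at random. Then $\lambda$ is uniform on the $k$ powers of
two in $(F/K,F]$, whose sum is less than $2F$. Thus $\mathbb E[\lambda]\le2F/k$ and
\begin{equation}\label{eq:charge}
\mathbb E\Bigl[\sum_Ic(j,I)\Bigr]\le\Bigl(\mathbb E[m_j]+\frac{20}k\Bigr)(d_j-r_j).
\end{equation}
Using $m_j\le2$ and summing over the jobs, the expected cost of the plan is at most
$(2+20/k)(1+6/k)\OPT\le(2+40/k)\OPT\le(2+\eps)\OPT$.
\end{proof}

\section{Computing an optimal plan}\label{sec:dp}

\begin{lem}\label{lem:dp}
Given $h$ and $x$, a valid plan of minimum cost can be computed in polynomial time.
\end{lem}
\begin{proof}
Call $M(D(I))$ the \emph{value} of the cell $I$. The root has value $-\infty$. Let
$I'$ be a child of $I$. Then $D(I')$ consists of $D(I)$ and the jobs that are done
on the segment $I'$. The former jobs are old for $I$ and the latter are not, so the
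latter are released later and have larger indices. This gives the following rule:
\begin{quote}
the value of $I'$ arises from the value of $I$ by applying $\oplus j$ for the jobs
$j$ that are done on the segment $I'$, in increasing order of $j$.
\end{quote}
We replace any value above $2^h$ by $\infty$ and set $\infty\oplus j:=\infty$. This
does not affect validity, since $b\oplus j\ge b$ and all cells begin before $2^h$.
All values now lie in the set
\[
\V:=\{-\infty,\infty\}\cup\{r_j+q^i:\ 1\le j\le n,\ i\in\Z_{\ge0},\ q^i\le2^h\}.
\]
It has $O(n^2h/\delta)$ elements, and the finite ones are rationals of polynomial
encoding length.

For a cell $I$ and $b\in\V$, consider the ways to choose the labels on all segments
strictly inside $I$. If $I$ has value $b$, the rule turns each such choice into
values for all descendants of $I$. Let $f(I,b)$ be the minimum of
$\sum_j\sum_{I'\subseteq I}w_j\,c(j,I')$ over the choices for which every leaf
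$I'\subseteq I$ gets a value of at most $\cb(I')$. The cheapest valid plan costs
$f(\text{root},-\infty)$.

For a leaf $I$, we have $f(I,b)=0$ if $b\le\cb(I)$, and $f(I,b)=\infty$ otherwise.
For an inner cell $I$ with children $I_1,\dots,I_m$, we choose the labels on the
children one job at a time. Let $g(I,j,\mathbf b)$ be the least remaining cost when
jobs $1,\dots,j-1$ have been handled and have led to the values
$\mathbf b=(b_1,\dots,b_m)\in\V^m$ for the children. Then
\begin{align*}
f(I,b)&=g\bigl(I,1,(b,\dots,b)\bigr),\\
g(I,j,\mathbf b)&=\min_{X\subseteq\Seg(j,I)}\Bigl\{\,w_j\max_{S\in\Seg(j,I)\setminus X}
   \bigl(\ce(S)-r_j\bigr)+g(I,j+1,\mathbf b^X)\Bigr\}\qquad(1\le j\le n),\\
g(I,n+1,\mathbf b)&=\sum_{i=1}^mf(I_i,b_i).
\end{align*}
Here $X$ is the set of children on which $j$ is done, and $b^X_i$ equals
$b_i\oplus j$ if $I_i\in X$ and $b_i$ otherwise. The second line tries all labels
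of $j$ on the children, pays $w_j\,c(j,I)$, and updates the values by the rule. The
third line holds because, once the values of the children are known, their subtrees
share no label, cost term, or constraint.

We evaluate the recurrence from the leaves upwards and recover the plan by
backtracking. The table $g$ has at most $2nh(n+1)|\V|^K$ entries, and each is a
minimum over at most $2^K$ sets. As $K$ is constant, this takes polynomial time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $x=0$. For each of the $k$ values of $h$, compute a cheapest valid plan by
Lemma~\ref{lem:dp}. The best of these plans costs at most $(2+\eps)\OPT$ by
Lemma~\ref{lem:cheap-plan}, and Lemma~\ref{lem:plan-to-schedule} turns it into a
schedule.
\end{proof}

\section{Existence of robust deadlines}\label{sec:robust}

It remains to prove Lemma~\ref{lem:robust}. We first construct deadlines that leave
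slack in every interval. Informally, slowing the machine down by a factor
$1-\delta$ hardly changes the optimum.

\begin{lem}[Slack]\label{lem:slack}
There are integers $d_j\in(r_j,T]$ with $\sum_jw_j(d_j-r_j)\le(1+6/k)\OPT$ such that
\begin{equation}\label{eq:slack}
\sum_{j:\ s\le r_j,\ d_j\le t}p_j\ \le\ (1-\delta)(t-s)\qquad\text{for all }s<t.
\end{equation}
\end{lem}
\begin{proof}
Fix an optimal schedule with integer completion times $C_j\le r_n+\sum_ip_i$. Let
$L_j$ be the largest power of $N$ that is at most $2np_j$. This is an integer. Split
the powers of $N$ into $k$ classes according to their exponent modulo $k$. Since
$\sum_jw_jp_j\le\OPT$, one class $\LL=\{N^{u+ik}:i\in\Z\}$ satisfies
\begin{equation}\label{eq:class}
\sum_{j:\,L_j\in\LL}w_jp_j\le\OPT/k .
\end{equation}

A \emph{block} is an interval $B=[iL,(i+1)L)$ with $L\in\LL$ and $i\in\Z$. Let
$p_j(B)$ be the time that the schedule spends on $j$ during $B$. We say that $j$ is
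\emph{present} in $B$ if $p_j(B)\ge L/(2n)$. In that case $L\le2np_j$, and so
$L\le L_j$. The block $B$ is \emph{tight} if it contains less than $L/(2n)$ idle
time and all jobs present in it have $L_j=L$.

In a tight block some job is present, as otherwise its length would be less than
$(n+1)L/(2n)\le L$. The idle time and the at most $n-1$ other jobs that are not
present therefore take up less than $L/2$, and the present jobs take up the rest.
We \emph{select} a present job $j_B$ of minimum weight. It satisfies
\begin{equation}\label{eq:light}
w_{j_B}\cdot L/2\ \le\sum_{j:\,L_j=L}w_j\,p_j(B).
\end{equation}
We define
\[
d_j:=C_j+\frac{2p_j}k+
\begin{cases}2L_j&\text{if $j$ is selected in some tight block,}\\
0&\text{otherwise.}\end{cases}
\]
These are integers, because $k$ divides $p_j$, and
$r_j<d_j\le C_j+(4n+1)p_j\le T$.

\emph{Cost.} The terms $2p_j/k$ add at most $2\,\OPT/k$. We sum~\eqref{eq:light}
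over all tight blocks. A job $j$ occurs on the right only for blocks of length
$L_j$, and these are disjoint. Together with~\eqref{eq:class} this gives
\[
\sum_{j\text{ selected}}2w_jL_j\ \le\ 4\sum_{j:\,L_j\in\LL}w_jp_j\ \le\ 4\,\OPT/k .
\]
So the total increase over $\OPT$ is at most $6\,\OPT/k$.

\emph{Slack.} In every block $B$ of length $L$, the machine spends at least $L/(2n)$
time either idle or on a job $j$ with $d_j\ge C_j+2L$. If $B$ is tight, $j_B$ is such
a job. If not, then there is enough idle time or some present job has $L_j>L$. In
the latter case $L\le L_j/N\le p_j/k$, so again $d_j\ge C_j+2L$.

Given $s<t$, let $L\in\LL$ be maximal with $2L\le t-s$. Then $t-s<2LN^k$, that is,
$L/(2n)>\delta(t-s)$. Let $B$ be the last block of length $L$ that ends by time $t$.
It begins after $t-2L\ge s$, so $B\subseteq[s,t]$. A job that runs during $B$ and has
$d_j\ge C_j+2L$ satisfies $d_j>t$. Hence at least $L/(2n)$ time in $[s,t]$ is not
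spent on the jobs counted in~\eqref{eq:slack}. All of those jobs are processed
entirely within $[s,t]$, and~\eqref{eq:slack} follows.
\end{proof}

The slack absorbs all rounding errors in $M$.

\begin{proof}[Proof of Lemma~\ref{lem:robust}]
We use the deadlines of Lemma~\ref{lem:slack}. Let $A$ consist of jobs
$j_1<\dots<j_m$ with deadlines at most $t$, where $m\ge1$. Put $b_0:=-\infty$ and
$b_i:=b_{i-1}\oplus j_i$, so that $b_m=M(A)$. Let $a$ be the last index with
$b_{a-1}\le r_{j_a}$, and let $s:=r_{j_a}<t$. For $i\ge a$ we have $r_{j_i}\ge s$,
so $\langle y\rangle\le qy$ implies
\[
b_i-s\ \le\ q\,\bigl(\max\{b_{i-1},r_{j_i}\}-s+p_{j_i}\bigr).
\]
The maximum equals $s$ for $i=a$, and it equals $b_{i-1}$ for $i>a$. By induction
and~\eqref{eq:slack},
\[
M(A)-s\ \le\ q^n\sum_{i=a}^mp_{j_i}\ \le\ e^{\delta}(1-\delta)(t-s)\ \le\ t-s.\qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

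\section{Improving the ratio to $1+\eps$}\label{sec:ptas}

We lost the factor $2$ only when we used $m_j\le2$ in~\eqref{eq:charge}. With a
random offset, the case $m_j=2$ is rare.

\begin{thm}[first proved in \cite{ARW23}]
Theorem~\ref{thm:main} holds with $1+\eps$ in place of $2+\eps$.
\end{thm}
\begin{proof}
Choose $h$ uniformly as before. Independently choose $v\in\{0,\dots,2k\}$ uniformly,
and set $y:=vKT/(2k+1)$ and $x:=\lfloor y\rfloor$. The derivation
of~\eqref{eq:charge} is valid for any offset. Fix $j$ and $h$, let $F$ and $\lambda$
be as in that derivation, and let $\Lambda:=K\lambda$.

If $m_j=2$, then the later of the two cells begins after $r_j$. It also begins before
$d_j$, since it contains a segment on which $j$ is open. So $z+x$ is a multiple of
$\Lambda$ for some integer $z\in(r_j,d_j)$. This confines $y$, modulo $\Lambda$, to a
fixed interval of length less than $F$.

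Now $\Lambda$ is a power of two with $1\le F<\Lambda\le KF\le KT$. Thus $KT/\Lambda$
is an integer coprime to $2k+1$, and $y\bmod\Lambda$ is uniform on the $2k+1$
multiples of $\Lambda/(2k+1)$ in $[0,\Lambda)$. For fixed $h$, the probability that
$m_j=2$ is therefore at most $F/\Lambda+1/(2k+1)$. As $h$ varies, $\Lambda$ runs
through the $k$ powers of two in $(F,KF]$, so $\mathbb E[F/\Lambda]\le2/k$. Hence
$\mathbb E[m_j]\le1+3/k$.

By~\eqref{eq:charge}, the expected cost of the plan is at most
$(1+23/k)(1+6/k)\OPT\le(1+\eps)\OPT$. The algorithm tries all $k(2k+1)$ pairs $(h,v)$
and applies Lemmas~\ref{lem:dp} and~\ref{lem:plan-to-schedule}.
\end{proof}

\end{document}
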